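\documentclass[a4paper,pre,twocolumn,amsmath,amssymb]{revtex4-1}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\kT}{k_\text{B}T}
\newcommand{\tx}{\tau_\text{r}}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\Pg}{\Pi_\text{g}}
\newcommand{\Ps}{\Pi_\text{s}}

\begin{document}

\title{Coexistence of active Brownian discs beyond the gradient expansion:\\ Pressure bounds and analytical binodal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Coexisting phases of repulsive active Brownian particles have the same mechanical pressure, but no free energy selects its value. Current theories use equal-area rules that follow from expanding the interfacial stress in gradients. Here we replace this expansion by the requirement that the distribution of orientations is non-negative. This confines the coexistence pressure to a window determined by the bulk equation of state. For a kinetic theory that retains all angular moments and a monotonic profile, the pressure exceeds that of the liquid spinodal by at most 27\% of the active pressure there. For the equation of state of Speck [Phys. Rev. E \textbf{103}, 012607 (2021)] the window closes at a finite persistence, which yields the athermal binodal exactly where the van der Waals theory has no solution. The equal-area rule in the collisional pressure violates the bounds: it gives a gas density $\propto\text{Pe}^{-1/2}$, whereas its own stress implies $\text{Pe}^{-1}$. We derive a new coexistence rule and prove that it has a unique solution, which lies inside the window.
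\end{abstract}

\maketitle


\section{Introduction}

In equilibrium, the densities of a coexisting vapor and liquid can be calculated without knowing anything about the interface between them. Van der Waals' square-gradient theory~\cite{vanderwaals} only approximates this interface, but its errors do not reach the phase diagram, which is fixed by the bulk free energy.

Self-propelled particles separate into a gas and a liquid even if all forces are repulsive, because collisions slow them down~\cite{tail08,fily12,redn13,cate15}. For active Brownian particles the mechanical pressure is a state function and is equal in both phases~\cite{taka14,solo15}. Its value at coexistence does not follow from Maxwell's construction~\cite{solo15} and depends on the interface. Any approximation of the interfacial stress therefore enters the binodal.

The established strategy is to expand the stress to second order in gradients and to eliminate the gradient terms with an integrating factor~\cite{aifantis83,solo18,solo18a}. In this way Speck obtained an analytical theory for active discs~\cite{speck21}. Its liquid branch ends at about 1.4 times the critical persistence, beyond which the binodal was continued by a postulated isobar or with a further fit parameter. Omar \emph{et al.} later derived an equal-area rule in the collisional pressure~\cite{omar23}, which compares well with simulations and underlies theories of the interface~\cite{langford24}. Recent work has refined the underlying field equations~\cite{burekovic26,pinto26,kuroda26}, still within expansions in gradients. None of these approaches bounds the error of the binodal far from the critical point.

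Here we derive such bounds. Moments of a non-negative distribution obey inequalities, an idea familiar from radiative transfer~\cite{levermore84}. Combined with the force balance, these inequalities restrict the coexistence pressure from above [Eqs.~\eqref{eq:bound} and~\eqref{eq:sharp}] without any gradient expansion or truncation of moments. For the equation of state of Ref.~\cite{speck21} they determine the binodal exactly for $\text{Pe}\gtrsim85$ [Eq.~\eqref{eq:binodal}]. They also show that the rule of Ref.~\cite{omar23} is incompatible with its own premises at large persistence. We then construct a van der Waals theory [Eq.~\eqref{eq:rule}] that respects the bounds and covers the whole phase diagram. Like the theories it is compared with, our analysis concerns the intrinsic profile of a planar interface and needs a constitutive assumption for the stress, which we state at each step.


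\section{Theory}

\subsection{Active Brownian particles}

We study discs with pair forces and without torques. Each is propelled with speed $v_0$ in a direction $\theta$, which diffuses with correlation time $\tx$. The mobility is $\mu_0$, the propulsion force is $f=v_0/\mu_0$, and the translational diffusion coefficient is $D_0=\kT\mu_0$. In a planar steady state, the one-body density $\psi(x,\theta)\geqslant0$ obeys
\begin{equation}
  \label{eq:psi}
  \partial_x(u\psi-D_0\partial_x\psi) = \frac{1}{\tx}\partial_\theta^2\psi.
\end{equation}
Here $u=v_0\cos\theta+\mu_0F$, where $F(x,\theta)$ is the $x$ component of the mean force on a particle with given position and orientation. We write $\rho=\int\dd\theta\,\psi$ for the density, $\mean{\cdot}$ for the average with weight $\psi/\rho$, and
\begin{equation}
  c \equiv \cos\theta, \qquad m \equiv \mean{c}.
\end{equation}

The force density is the divergence of the Irving-Kirkwood stress~\cite{irvi50}, $\rho\mean{F}=\partial_x\sigma^\text{IK}_{xx}$. We call $\Pi\equiv\kT\rho-\sigma^\text{IK}_{xx}$ the passive pressure. A vanishing particle current then means
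\begin{equation}
  \label{eq:force}
  \partial_x\Pi = f\rho m.
\end{equation}
We multiply Eq.~\eqref{eq:psi} by $f\tx c$, integrate over $\theta$, and eliminate $\rho m$ with Eq.~\eqref{eq:force}. One integration in $x$ gives
\begin{equation}
  \label{eq:stress}
  \Pi + S - \ell^2\partial_x^2\Pi = p_\ast, \qquad S \equiv f\tx\rho\mean{uc},
\end{equation}
with length $\ell\equiv\sqrt{D_0\tx}$ and constant $p_\ast$. Equations~\eqref{eq:force} and~\eqref{eq:stress} are the known exact balance laws~\cite{solo15,solo18a}, and $S$ is the active contribution to the normal pressure.

\subsection{Coexistence}
\label{sec:coex}

In a homogeneous phase $u=v(\rho)c$ with effective speed $v(\rho)$, and $S$ reduces to the active pressure
\begin{equation}
  G = \tfrac{1}{2}f\tx\rho v(\rho) \geqslant 0.
\end{equation}
The bulk passive pressure increases strictly with density, so we can use it to label homogeneous states. The equation of state becomes $p(\Pi)=\Pi+G(\Pi)$.

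We assume that $p$ is continuous and has a single loop. It rises from zero to a maximum $p_\text{g}$ at $\Pg$, falls to a minimum $p_\text{s}$ at the liquid spinodal $\Ps$, and then rises again. We also assume that $G$ does not increase for $\Pi\geqslant\Pg$, which inside the loop is automatic. An interface connects a homogeneous gas with $\Pi_-\leqslant\Pg$ at $x\to-\infty$ to a homogeneous liquid with $\Pi_+\geqslant\Ps$ at $x\to\infty$. Equation~\eqref{eq:stress} implies $p(\Pi_\pm)=p_\ast$, and thus $p_\text{s}\leqslant p_\ast\leqslant p_\text{g}$. At large persistence this interval is very wide, since $p_\text{g}$ grows with $\tx$.

Both Ref.~\cite{speck21} and Ref.~\cite{omar23} describe the interface by the local relations
\begin{equation}
  \label{eq:local}
  \Pi(x) = \Pi(\rho(x)), \qquad S = 2G(\Pi)\mean{c^2},
\end{equation}
the second of which is the force closure~\cite{bial13}. They then approximate $\mean{c^2}$ by gradients of the density. For $D_0=0$ this step leads to the equal-area rule~\cite{omar23}
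\begin{equation}
  \label{eq:area}
  \int_{\Pi_-}^{\Pi_+}\dd\Pi\;[p(\Pi)-p_\ast] = 0.
\end{equation}
We will not take this step. Our results are expressed through the bulk quantity
\begin{equation}
  P(q) \equiv \min_{\Pi\geqslant\Ps}\,[\Pi+qG(\Pi)], \qquad q\geqslant1,
\end{equation}
with $P(1)=p_\text{s}$. Extending the minimization to $\Pi\geqslant\Pg$ does not change its value.

\subsection{Bounding the stress}

Since $\mean{c^2}\leqslant1$, Eq.~\eqref{eq:local} implies $S\leqslant2G$. We need only a weaker property, which allows both stresses to be non-local over a range $r_0$. For every $\Pi_1\geqslant\Ps$ we assume
\begin{equation}
  \label{eq:hyp}
  \min_{|y-x|\leqslant r_0}\Pi(y)\geqslant\Pi_1
  \quad\Rightarrow\quad S(x)\leqslant2G(\Pi_1).
\end{equation}
In words, particles inside a compressed layer are slow. Equation~\eqref{eq:local} satisfies this with $r_0=0$.

Fix $\Pi_1\geqslant\Ps$. If $\Pi_1\geqslant\Pi_+$, monotonicity of the liquid branch gives
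\begin{equation}
  \label{eq:trivial}
  p_\ast \leqslant p(\Pi_1) \leqslant \Pi_1+qG(\Pi_1)
\end{equation}
for any $q\geqslant1$. Now let $\Pi_1<\Pi_+$. Because $|m|\leqslant1$, Eq.~\eqref{eq:force} limits the slope to $|\partial_x\Pi|\leqslant f\rho_\text{max}$, where $\rho_\text{max}$ is the largest density of the profile. Hence $\Pi(x)$ cannot jump, and there is a last position $x_0$ at which $\Pi=\Pi_1$. For $x\geqslant x_1\equiv x_0+r_0$, Eqs.~\eqref{eq:stress} and~\eqref{eq:hyp} yield
\begin{equation}
  p_\ast-2G(\Pi_1) \leqslant \Pi-\ell^2\partial_x^2\Pi.
\end{equation}
We multiply by $\ell^{-1}e^{-(x-x_1)/\ell}$, which turns the right-hand side into $-\partial_x[(\Pi+\ell\partial_x\Pi)e^{-(x-x_1)/\ell}]$. Integrating from $x_1$ to infinity,
\begin{align}
  p_\ast-2G(\Pi_1) &\leqslant (\Pi+\ell\partial_x\Pi)|_{x_1} \nonumber\\
  &\leqslant \Pi_1+f\rho_\text{max}(r_0+\ell).
\end{align}
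For $\ell=0$ this holds without the integration. Minimizing over $\Pi_1$, we arrive at our first result,
\begin{equation}
  \label{eq:bound}
  P(1) \leqslant p_\ast \leqslant P(2)+f\rho_\text{max}(r_0+\ell).
\end{equation}
For the local stress~\eqref{eq:local}, $\rho_\text{max}$ can be replaced by the density at the minimum.

The mechanism is simple. The passive pressure has to pass through every value between gas and liquid, and the active stress has to supply the difference to $p_\ast$. Slow particles cannot supply a large difference, however they are oriented. The same argument applies to spheres, with $P(3)$ in place of $P(2)$.

\subsection{Kinetic equation}
\label{sec:kinetic}

The factor 2 can be reduced by using the balance of nematic order. For this we set $D_0=0$ and close Eq.~\eqref{eq:psi} itself. The choice $u=v(\rho)c$ is too restrictive, since a vanishing current would require $vm=0$. The mean force must also contain a part that transmits the pressure gradient. We take this part to be independent of the orientation, $u=v(\rho)c+w(x)$. A vanishing current fixes $w=-vm$, so that
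\begin{equation}
  \label{eq:kinetic}
  \partial_x[v(\rho)(c-m)\psi] = \frac{1}{\tx}\partial_\theta^2\psi, \quad
  \partial_x\Pi(\rho) = f\rho m.
\end{equation}
These are also the steady-state equations of particles with speed $v(\rho)$ in a repulsive mean-field potential $U(\rho)$ with $\rho\,\dd U=(v/v_0)\dd\Pi$. They contain all angular moments and no input other than the equation of state.

With the variance $V\equiv\mean{c^2}-m^2$, Eq.~\eqref{eq:stress} becomes
\begin{equation}
  \label{eq:S}
  S = p_\ast-\Pi = RG, \qquad R \equiv 2V.
\end{equation}
Compared with Eq.~\eqref{eq:local} there is an additional term $-2Gm^2$. Such a product of drift and polarization is known from the local swim pressure in external fields~\cite{solo15,paliwal18}. Multiplying Eq.~\eqref{eq:kinetic} by $f\tx\cos2\theta$ and integrating over $\theta$ gives
\begin{equation}
  \label{eq:N}
  \partial_xN = -4f\rho\,(R-1+2m^2)
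\end{equation}
with nematic flux $N\equiv4GC$ and $C\equiv\mean{c^2(c-m)}$. This flux vanishes in both bulk phases.

Positivity of $\psi$ restricts $C$. The Cauchy-Schwarz inequality with the non-negative weight $1-c$ reads
\begin{equation}
  \mean{(1-c)(c-m)}^2 \leqslant \mean{1-c}\mean{(1-c)(c-m)^2}.
\end{equation}
The left-hand side is $V^2$, and $\mean{(c-m)^3}=C-2mV$. Together with the corresponding inequality for the weight $1+c$, we find
\begin{equation}
  \label{eq:moments}
  \pm C \leqslant V\left[2-(1\mp m)-\frac{V}{1\mp m}\right] \leqslant 2V(1-\sqrt V)
\end{equation}
and therefore
\begin{equation}
  \label{eq:Nmax}
  |N| \leqslant 4S\left(1-\sqrt{R/2}\right).
\end{equation}

We first consider profiles that do not overshoot the liquid density, which includes all monotonic ones. Fix $\Ps\leqslant\Pi_1<\Pi_+$, let $x_1$ be the last position with $\Pi=\Pi_1$, and label all values there by the index 1. Since $S_1>0$, Eq.~\eqref{eq:S} requires $G_1>0$. For $x\geqslant x_1$ we have $p(\Pi)\leqslant p_\ast$, which means $R\geqslant1$. Thus $R-1+2m^2\geqslant2\sqrt{2(R-1)}\,|m|$, and Eqs.~\eqref{eq:force} and~\eqref{eq:N} give
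\begin{equation}
  -\partial_xN \geqslant 8\sqrt{2(R-1)}\,|\partial_xS|.
\end{equation}
We integrate from $x_1$ into the liquid, where $N=0$. [If $G(\Pi_+)=0$ we stop where $\Pi$ first reaches $\Pi_+$, since $N$ already vanishes there.] Along the way $R\geqslant S/G_1$, and $S$ passes through all values from $S_1$ to $G(\Pi_+)\leqslant G_1$. Hence
\begin{align}
  N_1 &\geqslant 8\sqrt2\int_{G_1}^{S_1}\dd S\,\sqrt{S/G_1-1} \nonumber\\
  &= \frac{16\sqrt2}{3}G_1(R_1-1)^{3/2}.
\end{align}
Comparison with Eq.~\eqref{eq:Nmax} leaves an inequality for $R_1$ alone,
\begin{equation}
  \label{eq:R}
  \frac{4\sqrt2}{3}(R_1-1)^{3/2} \leqslant R_1\left(1-\sqrt{R_1/2}\right).
\end{equation}
For $R_1\geqslant1$ the left-hand side increases and the right-hand side decreases. At $R_1=1.27$ they equal $0.265$ and $0.258$, so that $R_1<1.27$. Since $p_\ast=\Pi_1+R_1G_1$, and Eq.~\eqref{eq:trivial} covers $\Pi_1\geqslant\Pi_+$, we obtain our second result,
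\begin{equation}
  \label{eq:sharp}
  p_\text{s} \leqslant p_\ast \leqslant P(1.27) \leqslant p_\text{s}+0.27\,G(\Ps).
\end{equation}
The width of this window is set by the active pressure at the liquid spinodal, no matter how high the loop is.

If the profile overshoots, we stop the integration where $S$ first equals $G_1$. There $R\geqslant1$, so that $N\geqslant-4G_1(1-1/\sqrt2)$ by Eq.~\eqref{eq:Nmax}. This adds $1-1/\sqrt2$ to the right-hand side of Eq.~\eqref{eq:R}. At $R_1=1.43$ the two sides are then $0.532$ and $0.514$. Equation~\eqref{eq:sharp} thus holds for arbitrary profiles if $1.27$ and $0.27$ are replaced by $1.43$ and $0.43$.

\subsection{Integrating factor and coexistence rule}
\label{sec:rule}

To select a value inside the window we now make one approximation. For slowly varying profiles $\mean{\cos n\theta}$ is of order $\partial_x^n$. From
\begin{equation}
  N = G\left(m+\mean{\cos3\theta}-2m\mean{\cos2\theta}\right)
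\end{equation}
we then have $N=Gm$ up to third-order terms. Inserting this into Eq.~\eqref{eq:N} and dropping $2m^2$ gives $\dd(Gm)^2/\dd\Pi=8(p-p_\ast)$, which reproduces Eq.~\eqref{eq:area}. This has two defects. The dropped term is of second order, like those that are kept. Moreover, $N=Gm$ ignores that the flux must vanish with $S$, cf. Eq.~\eqref{eq:Nmax}. We keep the quadratic term and set
\begin{equation}
  \label{eq:closure}
  N = Sm.
\end{equation}
Since $S-G$ is of second order, the resulting theory agrees with Eq.~\eqref{eq:kinetic} to second order in gradients.

For an increasing profile we use $\Pi$ as the coordinate, $\partial_x=f\rho m\,\dd/\dd\Pi$. Equation~\eqref{eq:N} becomes linear in $m^2$,
\begin{equation}
  \label{eq:ode}
  S\frac{\dd m^2}{\dd\Pi} = 8(1-R)-14m^2,
\end{equation}
where $S=p_\ast-\Pi$ and $R=S/G$ are known functions. The integrating factor is $S^{-15}$, and the solution that starts from the unpolarized gas is
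\begin{equation}
  \label{eq:m}
  m^2(\Pi) = 8S^{14}\int_{\Pi_-}^{\Pi}\dd\Pi'\;\frac{1-R}{S^{15}} < \frac{4}{7}.
\end{equation}
The inequality follows from $R>0$. The profile is given by the quadrature $x=\int\dd\Pi/(f\rho m)$. If $G>0$ in the liquid, $m$ has to vanish at $\Pi_+$, which yields the coexistence rule
\begin{equation}
  \label{eq:rule}
  I(p_\ast) \equiv \int_{\Pi_-}^{\Pi_+}\dd\Pi\;\frac{p(\Pi)-p_\ast}{G(\Pi)\,(p_\ast-\Pi)^{15}} = 0.
\end{equation}
In contrast to earlier constructions, the weight depends on $p_\ast$ itself and strongly favors the liquid side.

We now show that Eq.~\eqref{eq:rule} has exactly one solution if $G>0$ for all $\Pi>0$. A root exists because $I(p_\text{s})>0$ and $I(p_\text{g})<0$. At a root the integrand is first positive and then negative, so that $m^2>0$ between the two phases. The integrand equals $S^{-15}-S^{-14}/G$ and vanishes at both limits, whence
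\begin{equation}
  \frac{\dd I}{\dd p_\ast} = -\int_{\Pi_-}^{\Pi_+}\dd\Pi\;\frac{1+14(1-R)}{S^{16}}.
\end{equation}
We substitute $8(1-R)S^{-15}=\dd(m^2S^{-14})/\dd\Pi$ and integrate by parts. At a root the boundary terms vanish, and
\begin{equation}
  \frac{\dd I}{\dd p_\ast} = -\int_{\Pi_-}^{\Pi_+}\dd\Pi\;\frac{1-\frac{7}{4}m^2}{S^{16}} < 0
\end{equation}
by Eq.~\eqref{eq:m}. Every root is a downward crossing, so there is only one.

This root lies inside the window. Take any $\Pi_1$ in the interface with $R_1>1$, which implies $\Pi_1\geqslant\Pg$. We integrate Eq.~\eqref{eq:ode} from the liquid side and again use $R\geqslant\max(1,S/G_1)$,
\begin{align}
  m_1^2 &\geqslant 8S_1^{14}\int_{G_1}^{S_1}\dd S\;\frac{S/G_1-1}{S^{15}} \nonumber\\
  &= \frac{4}{7}+\frac{4}{91}R_1\left(R_1^{13}-14\right).
\end{align}
Together with $m_1^2<4/7$, this gives
\begin{equation}
  \label{eq:R14}
  R < 14^{1/13} < 1.23
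\end{equation}
throughout the interface. Hence $p_\ast\leqslant P(1.23)$, and Eq.~\eqref{eq:sharp} is satisfied.


\section{Active hard discs}

\subsection{Equation of state}

For a direct comparison we adopt the equation of state of Ref.~\cite{speck21}. With $z\equiv\rho/\rho_0$, the speed is $v=v_0(1-z)$ below the jamming density $\rho_0$ and zero above. The two pressures are
\begin{equation}
  \label{eq:eos}
  \frac{\Pi}{\phi_0} = ze^{\xi(z-1)}, \qquad \frac{G}{\phi_0} = \eps z\max(1-z,0),
\end{equation}
where $\phi_0=f\rho_0\alpha$ and $\eps=v_0\tx/(2\alpha)$. The values $\xi\simeq4.20$ and $\alpha\simeq2.72d$, with particle diameter $d$, were fitted in Ref.~\cite{speck21} to the data of Ref.~\cite{solo15}. The P\'eclet number is $\text{Pe}=3v_0\tx/d\simeq16.3\,\eps$, and the critical point lies at $\eps_\text{c}\simeq2.79$.

For $z<1$ the slope
\begin{equation}
  \frac{1}{\phi_0}\frac{\dd p}{\dd z} = \eps(1-2z)+(1+\xi z)e^{\xi(z-1)}
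\end{equation}
is strictly convex, positive for $z\leqslant1/2$, and tends to $1+\xi-\eps$ at $z=1$. The assumptions of Sec.~\ref{sec:coex} therefore hold for all $\eps>\eps_\text{c}$. The liquid spinodal lies below $\rho_0$ for $\eps<\eps_0$ and at $\rho_0$ for $\eps\geqslant\eps_0$, where
\begin{equation}
  \eps_0 \equiv 1+\xi \simeq 5.2
\end{equation}
corresponds to $\text{Pe}\simeq85$.

\subsection{Phase diagram}

For $\eps\geqslant\eps_0$ we have $\Ps=\phi_0$ and $G(\Ps)=0$, so that $P(q)=\phi_0$ for every $q$. For athermal particles with a local stress, the two sides of Eq.~\eqref{eq:bound} then coincide and $p_\ast=\phi_0$. The binodal is
\begin{equation}
  \label{eq:binodal}
  z_+ = 1, \qquad \eps = \frac{1-z_-e^{\xi(z_--1)}}{z_-(1-z_-)},
\end{equation}
with $z_-=1/\eps+O(\eps^{-2})$. This is the isobar that was postulated in Ref.~\cite{speck21} and found there to describe the simulated densities well. We now see that no other binodal is possible, either for the stress~\eqref{eq:local} or for the kinetic equation~\eqref{eq:kinetic}.

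The theory of Ref.~\cite{speck21} ends at $\eps\simeq4$, somewhat below $\eps_0$. At $\eps=4$ the minimum of the pressure is $p_\text{s}\simeq0.951\phi_0$, attained at $z\simeq0.91$. Since $p_\text{s}$ increases with $\eps$ and $P(2)\leqslant\phi_0$, we have $0.95\leqslant p_\ast/\phi_0\leqslant1$ for all $\eps\geqslant4$.

Translational noise raises the upper bound to $\phi_0(1+\ell/\alpha)$, where the small ideal term $\kT\rho_0$ is omitted as in Eq.~\eqref{eq:eos}. For the common choice $D_0\tx=d^2/3$ this is $1.21\phi_0$, independent of $\eps$. The law $z_-\propto1/\eps$ thus survives.

For $\eps_\text{c}<\eps<\eps_0$ we use Eq.~\eqref{eq:rule}. The arguments of Sec.~\ref{sec:rule} need $G>0$ only between $\Pi_-$ and $\Pi_+$, which holds for $p_\ast<\phi_0$. They apply unchanged if $p_\text{g}<\phi_0$. Otherwise, note that for $p_\ast=\phi_0$ the ratio $R$ tends to $\eps_0/\eps>1$ as $z\to1$. The negative part of $I$ therefore diverges for $p_\ast\to\phi_0$, while the positive part stays bounded. In both cases there is exactly one root below $\phi_0$. It is squeezed between $p_\text{s}$ and $\phi_0$ and joins Eq.~\eqref{eq:binodal} continuously at $\eps_0$. This completes the phase diagram without additional parameters.

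\subsection{Interface}

For $\eps\geqslant\eps_0$ and $p_\ast=\phi_0$ we have $R\leqslant1$ throughout, and Eq.~\eqref{eq:m} provides a profile without any further condition. As $z\to1$ it gives
\begin{equation}
  \label{eq:edge}
  m^2 \to \tfrac{4}{7}(1-\eps_0/\eps).
\end{equation}
For $\eps>\eps_0$ the density thus reaches $\rho_0$ at a finite position, where a polarized layer borders the arrested isotropic liquid. The fluxes $S$ and $N$ vanish continuously at this edge, so the balance laws hold across it.

We can verify that for all $\eps>\eps_\text{c}$ the moments $m$, $V$, and $C$ of our profiles belong to a non-negative distribution. For three moments on an interval, the first pair of inequalities in Eq.~\eqref{eq:moments} is also sufficient~\cite{karlin66}. With $C=mV/2$ from Eq.~\eqref{eq:closure} and $m\geqslant0$, the pair reduces to $Y\equiv R+m+m^2\leqslant2$. In the gas $Y=1$. Let $k\equiv-\dd G/\dd\Pi$, so that $S\,\dd R/\dd\Pi=kR^2-R$. At a point with $Y=2$, Eq.~\eqref{eq:ode} would give
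\begin{align}
  S\frac{\dd Y}{\dd\Pi} &= kR^2-R-\left(2+\frac{1}{m}\right)(4-4m+3m^2) \nonumber\\
  &\leqslant kR^2-8.
\end{align}
Hence $Y$ cannot reach 2 from below if $kR^2<8$. The definition of the critical point implies $k\leqslant\eps/\eps_\text{c}$. For $\eps<\eps_0$, Eq.~\eqref{eq:R14} then yields $kR^2<3$. For $\eps\geqslant\eps_0$ we use that $k>0$ requires $z>1/2$. Convexity of $\Pi(z)$ gives $S\leqslant\phi_0\eps_0(1-z)$, so there $R\leqslant2\eps_0/\eps$. With $R\leqslant1$ we find $kR^2\leqslant2\eps_0/\eps_\text{c}<4$, which completes the check.

The polarized edge also exists without the approximation~\eqref{eq:closure}. Close to jamming $G\simeq k(\phi_0-\Pi)$ with $k=\eps/\eps_0$. For such a linear $G$, the product $\psi=\rho(x)\chi(\theta)$ solves Eq.~\eqref{eq:kinetic} if
\begin{equation}
  \label{eq:mathieu}
  \partial_\theta^2\chi+2km(\cos\theta-m)\chi = 0.
\end{equation}
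This is the Mathieu problem known from sedimentation~\cite{solo15b,hermann18}, and integrating it over $\theta$ confirms $\mean{c}=m$. Let $\Lambda(\lambda)$ be the largest eigenvalue of $\partial_\theta^2+\lambda\cos\theta$, whose eigenfunction is positive. Then $m=\Lambda/\lambda$ and $k=\lambda^2/(2\Lambda)$. We have $\Lambda=\lambda^2/2-7\lambda^4/32+\dots$ for small $\lambda$ and $\Lambda\simeq\lambda$ for large $\lambda$, so a solution exists for every $k>1$. Near the threshold $m^2\simeq\frac{4}{7}(k-1)$, in agreement with Eq.~\eqref{eq:edge}. For $k\to\infty$ the exact value is $m\to1$, which Eq.~\eqref{eq:edge} underestimates.


\section{Discussion}

\subsection{Equal-area rule at large persistence}

Inserting $p=\Pi+G$ into Eq.~\eqref{eq:area} and using $p_\ast-\Pi_\pm=G(\Pi_\pm)$ gives
\begin{equation}
  \label{eq:sqrt}
  2\int_{\Pi_-}^{\Pi_+}\dd\Pi\;G = G(\Pi_-)^2-G(\Pi_+)^2 \leqslant p_\ast^2.
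\end{equation}
If $G$ is proportional to $\eps$, the equal-area pressure thus grows at least as $\sqrt\eps$. For Eq.~\eqref{eq:eos} and large $\eps$ we have $G(\Pi_+)=0$ and $\Pi_-\to0$, so that
\begin{gather}
  \frac{p_\ast}{\phi_0} \simeq \sqrt{2A\eps}, \qquad z_- \simeq \sqrt{2A/\eps}, \\
  A = \int_0^1\dd z\;z(2z-1)e^{\xi(z-1)} \simeq 0.12. \nonumber
\end{gather}
This exceeds the gas density of Eq.~\eqref{eq:binodal} by a factor that diverges with $\eps$. The bound is already violated for every $\eps\geqslant\eps_0$, because equal areas require $p_\ast>p_\text{s}=\phi_0$. Rule and bound rest on the same stress~\eqref{eq:local}, so the conflict is due to the gradient expansion alone. Its profile needs $\mean{\cos^2\theta}>1$.

Sharp arrest is not essential for this conclusion. Suppose that $G=\eps h(\Pi)$ with a tail $h\simeq h_0\Pi^{-\beta}$. Then
\begin{equation}
  P(q) \simeq (1+1/\beta)\,(q\beta h_0\eps)^{1/(1+\beta)}
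\end{equation}
for large $\eps$. Both sides of Eq.~\eqref{eq:bound} have the same exponent. With $\rho_-\simeq2p_\ast/(fv_0\tx)$ for the dilute gas, we obtain
\begin{equation}
  \rho_- \propto \text{Pe}^{-\beta/(1+\beta)}
\end{equation}
for any fixed $r_0$ and $\ell$. Equation~\eqref{eq:sharp} fixes the amplitude up to a factor $1.27^{1/(1+\beta)}$. The equal-area rule has the wrong exponent whenever $\beta>1$. For an exponential tail $h\propto e^{-\Pi/\Pi_h}$, the two bounds even agree to leading order, $p_\ast\simeq\Pi_h\ln\eps$.

The bounds do not require $G\propto\eps$. Mallory \emph{et al.} inferred from simulations that, at fixed density close to jamming, both $\Pi$ and the run length $v\tx$ have finite limits for $\tx\to\infty$~\cite{mallory21}. One such density suffices to keep $P(2)$ finite, and again $\rho_-\propto1/\text{Pe}$. This is the scaling that Redner \emph{et al.} obtained from a kinetic model of adsorption and escape~\cite{redn13}. Here it follows from the force balance.

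\subsection{Interfacial tension}

For the closure of Sec.~\ref{sec:kinetic}, the tangential active pressure is $2G\mean{\sin^2\theta}=G(2-R-2m^2)$. If the passive stress is isotropic, the Kirkwood-Buff tension~\cite{kirk49} is the integral of the difference between $S$ and this pressure,
\begin{align}
  \gamma_\text{KB} &= 2\int\dd x\;G\,(R-1+m^2) \nonumber\\
  &= \tx\int\dd x\left(\tfrac{1}{4}N\partial_xv-fv\rho m^2\right).
\end{align}
The second line follows from Eq.~\eqref{eq:N} and an integration by parts. With Eq.~\eqref{eq:closure} we find
\begin{equation}
  \gamma_\text{KB} = -\tx\int_{\Pi_-}^{\Pi_+}\dd\Pi\;m\left(v-\frac{S}{4}\frac{\dd v}{\dd\Pi}\right).
\end{equation}
This is negative for any decreasing speed, as observed in simulations~\cite{bial15}. For Eq.~\eqref{eq:eos} and $\eps\to\infty$ we have $R\to0$, and Eq.~\eqref{eq:m} tends to $m^2=\frac{4}{7}[1-(S/\phi_0)^{14}]$. The ratio $\gamma_\text{KB}/(p_\ast v_0\tx)$ therefore approaches a negative constant.

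\subsection{Scope and relation to simulations}

Equations~\eqref{eq:bound}, \eqref{eq:sharp}, and~\eqref{eq:binodal} are necessary conditions for coexistence. We have constructed complete interfaces within the approximation~\eqref{eq:closure}. For the untruncated equation~\eqref{eq:kinetic} we have constructed only the liquid edge, and have not proved that a complete interface exists. We also disregard capillary waves and bubbles inside the liquid~\cite{cates25}.

For actual discs, Eq.~\eqref{eq:hyp} and the equation of state are assumptions, and the bounds provide a test of them. Reference~\cite{solo15} reports $z_-\simeq0.08$ for a simulation at $\text{Pe}=500$. With Eq.~\eqref{eq:eos}, a local stress and translational noise allow at most $z_-\simeq0.04$, while the equal-area rule gives about $0.1$. The better agreement of the latter cannot be credited to the stress~\eqref{eq:local}, which excludes that value. Finite-size effects aside, the measurement implies that either the sharp arrest in Eq.~\eqref{eq:eos} or locality fails at this persistence. Equation~\eqref{eq:bound} would accommodate it with a residual speed of about $0.02v_0$ near $\rho_0$, or with a range $r_0$ of about three diameters.


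\section{Conclusions}

We have shown that positivity of the orientational distribution largely determines the coexistence pressure of strongly persistent active discs. Under the single assumption~\eqref{eq:hyp} on the interfacial stress, this pressure lies in the window~\eqref{eq:bound}. For the kinetic equation with all angular moments, the window narrows to Eq.~\eqref{eq:sharp}. For a speed that vanishes at jamming it closes at finite persistence and yields the binodal~\eqref{eq:binodal}. For a speed with a tail it fixes the exponent of the gas density. Where a single value is needed inside the window, Eq.~\eqref{eq:rule} provides one from the same input as earlier rules.

An equal-area rule weighs the entire loop of the equation of state, including unstable states that cannot be measured. The bounds involve only the liquid branch. Quantitative predictions at large persistence therefore depend mainly on how accurately the speed is known close to jamming.


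\end{document}
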